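\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsfonts,bm,theorem,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{{\mbox{\,$\blacksquare$}\par}}
\newcommand{\ct}{{\mathcal{T}}}
\newcommand{\cp}{{\mathcal{P}}}
\newcommand{\ca}{{\mathcal{A}}}
\newcommand{\cb}{{\mathcal{B}}}
\newcommand{\cx}{{\mathcal{X}}}
\newcommand{\bX}{{\mathbf{X}}}
\newcommand{\bY}{{\mathbf{Y}}}
\newcommand{\bE}{{\mathbf{E}}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\bu}{{\mathbf{u}}}
\newcommand{\bt}{{\boldsymbol{\tau}}}
\newcommand{\sr}{{\mathsf{R}}}
\allowdisplaybreaks

\begin{document}

\title{Privacy Is Secrecy: Private Information Retrieval over Arbitrary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval (PIR) of one of $M$ messages from $N$ replicated databases whose answers reach the user through an arbitrary memoryless multiple access channel, under an arbitrary collusion pattern. PIR under asymmetric traffic constraints is the special case of parallel noiseless links. The general problem was posed by Banawan and Ulukus. For every finite channel, we prove that the PIR capacity lies between $S$ and $S+O(1/M)$. Here $S$ is the secrecy capacity of the same channel when one transmitter controls all inputs and eavesdroppers see the inputs of the colluding sets $\ct$. For every deterministic channel we obtain the formula $S=\max_{p(x)}\min_\ct H(Y|X_\ct)$, which yields a max-flow min-cut theorem for PIR over networks. Two further results hold for every $M$. Without collusion, PIR over any linear channel reduces exactly to PIR under asymmetric traffic constraints. For the Gaussian channel, with any gains and any collusion pattern, we determine the capacity to within $5/4$ bits, and the gap vanishes when $M$ and the effective signal-to-noise ratio grow. Privacy is perfect throughout, and the converses cover nonlinear schemes.
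\end{abstract}

\section{Introduction}
In private information retrieval (PIR) \cite{Chor}, a user fetches one of $M$ messages from $N$ databases that all store every message, and no database may learn which message was fetched. For long messages the relevant cost is the download. The best ratio of desired to downloaded symbols is the PIR capacity, and Sun and Jafar \cite{SJ} showed that it equals $(1+\frac1N+\cdots+\frac{1}{N^{M-1}})^{-1}$. The capacity is also known when any $T$ databases collude \cite{SJcoll}, and for arbitrary collusion patterns \cite{YLK}.

These results assume that each database has its own noiseless link, and that the user may load the links as it pleases. Banawan and Ulukus \cite{BUasym} dropped the second assumption by prescribing the share of the traffic on each link. They proved a general upper bound and showed that it is tight for $M=2,3$. In \cite{BUnoisy} they dropped the first assumption as well, and let the answers mix in a multiple access channel. They showed that privacy can be free on the additive channel and on the conjunction/disjunction channel, and they left the capacity of a general channel open. For the Gaussian channel, lattice schemes were found by Shmuel and Cohen \cite{SC} and improved by Elimelech and Cohen \cite{EC}. Both works compare their rates with the capacity without privacy.

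Each of these multiple access schemes rests on an algebraic match between the channel and the functions that the databases compute. A general channel offers no such match: its inputs may have unequal gains, share relays, or collide. This raises three questions. Which property of a channel decides how fast one can retrieve privately over it? When is privacy free? How much do asymmetry and collusion cost?

In this paper, we answer these questions for large libraries. The deciding property is a secrecy capacity: on every finite channel, it equals the PIR capacity up to $O(1/M)$ (Theorem~\ref{thm:equiv}). The reason is that queries allow the databases, none of which knows the desired index, to imitate one randomized encoder that does know it. For deterministic channels we evaluate the secrecy capacity as a cut-set formula (Theorem~\ref{thm:cut}). This gives an exact criterion for privacy to be free and a max-flow min-cut theorem for networks. For finite $M$, we show that the problem of \cite{BUasym} contains all linear channels without collusion (Theorem~\ref{thm:lin}), and we approximate the Gaussian capacity uniformly in all parameters (Theorem~\ref{thm:gauss}).

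Several ingredients come from earlier work. On noiseless links, \emph{linear} secret sharing is known to give PIR schemes; see \cite{BR,SH}. Sharing a truth table entry by entry is the generic construction of function secret sharing \cite{BGI}, and our queries do this with a wiretap code. The code uses the binning of \cite{CK,LKPS} and a covering estimate as in \cite{Cuff}. The step that makes its secrecy exact is modeled on the corrections in \cite{AGM,BIVW}. Related secrecy rates for networks appear in \cite{CY,PDT}.

Two things remain open. We do not determine the exact capacity of the problem of \cite{BUasym} for $M\ge4$; we locate it only to within $O(\log M/M^2)$. For general noisy channels our expression for the secrecy capacity is multi-letter, with single-letter bounds on both sides.

\section{System Model}
Each of $N$ databases stores $W=(W_1,\dots,W_M)$. The messages are independent and uniform on $\{1,\dots,K\}$, and $L=\log K$. Logarithms are to base $2$ unless stated otherwise. The databases reach the user through $t$ uses of a memoryless channel $p(y|x)$, where $x=(x_1,\dots,x_N)\in\cx=\cx_1\times\cdots\times\cx_N$. All alphabets are finite, except for the Gaussian channel. Boldface denotes sequences of length $t$, and a set as a subscript selects the databases in that set.

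To retrieve $W_\theta$, the user sends a query $Q_n^{[\theta]}$ to database $n$. The queries are independent of $W$, and the input $\bX_n^{[\theta]}$ is a function of $(Q_n^{[\theta]},W)$. The \emph{collusion pattern} $\cp$ is a nonempty family of subsets of $\{1,\dots,N\}$. Without collusion it consists of the singletons. The privacy constraint is
\begin{align}\label{privacy}
(Q_\ct^{[\theta]},\bX_\ct^{[\theta]},W)\sim(Q_\ct^{[\theta']},\bX_\ct^{[\theta']},W),\qquad \ct\in\cp,\quad 1\le\theta,\theta'\le M,
\end{align}
where $\sim$ means equality in distribution. Equivalently, the law of $Q_\ct^{[\theta]}$ does not depend on $\theta$.

The user estimates $W_\theta$ from $\theta$, the queries and $\bY$. A rate $R$ is achievable if there are private schemes with $t\to\infty$ and $L/t\to R$ whose error probability tends to zero for every $\theta$. The capacity $C_M$ is the supremum of achievable rates. As usual, the upload is not counted. The capacity without privacy is $C_1=\max_{p(x)}I(X;Y)$, and $C_M\le C_1$.

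A query may be replaced by the table $w\mapsto\bx_n(w)$ that it induces. This preserves privacy. It also preserves the optimal error probability, because given the tables the queries are independent of $(W,\bY)$. So for finite channels we may assume that queries take finitely many values.

The model of \cite{BUasym} is the case of no collusion, $Y=X$ and $\cx_n=\mathbb F_q^{d_n}$ with $d_1\ge\cdots\ge d_N$. We write $D_M(d_1,\dots,d_N)$ for its capacity in $q$-ary symbols per channel use. In the notation of \cite{BUasym}, $D_M=(\sum_n d_n)\,C(\bt)$ with $\tau_n=d_n/\sum_j d_j$. Theorem~1 and Corollary~2 of \cite{BUasym} state that
\begin{align}\label{BU}
D_M\le \bar D_M=\min_{n_1,\dots,n_{M-1}\in\{1,\dots,N\}}
\frac{\sum_n d_n+\sum_{i=1}^{M-1}\frac{1}{n_1\cdots n_i}\sum_{n>n_i}d_n}{1+\sum_{i=1}^{M-1}\frac{1}{n_1\cdots n_i}},
\end{align}
with equality for $M=2,3$.

\section{Main Results and Discussions}
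Define
\begin{align}\label{defS}
S=\sup_{k\ge1}\ \frac1k\ \sup_{p(u,x^k)}\Big[I(U;Y^k)-\max_{\ct\in\cp}I(U;X_\ct^k)\Big],
\end{align}
where $U$ is finite-valued and $U\to X^k\to Y^k$ is a Markov chain. This is the regularized form of the compound wiretap rate of \cite{LKPS}. By Fano's inequality and Lemma~\ref{lem:code} below, $S$ is the largest rate at which one transmitter controlling all inputs can send a message that is independent of $\bX_\ct$ for each $\ct\in\cp$.

\begin{theorem}[Privacy is secrecy]\label{thm:equiv}
For every finite channel, every collusion pattern and every $M$,
\begin{align}
S\ \le\ C_M\ \le\ S+\frac1M\max_{\ct\in\cp}\log|\cx_\ct|.
\end{align}
In particular, $C_M\to S$ as $M\to\infty$.
\end{theorem}

The upper bound is proved in Section~\ref{sec:converse} and the lower bound in Section~\ref{sec:ach}. Our second result evaluates $S$.

\begin{theorem}[Cut-set formula]\label{thm:cut}
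Let $\tilde Y$ be a second output of the channel, independent of $Y$ given $X$. Then
\begin{align}\label{cutbounds}
\max_{p(x)}\Big[\min_{\ct\in\cp}I(X;Y|X_\ct)-I(X;\tilde Y|Y)\Big]\le S\le\max_{p(x)}\min_{\ct\in\cp}I(X;Y|X_\ct).
\end{align}
If $Y$ is a function of $X$, then
\begin{align}\label{det}
\lim_{M\to\infty}C_M=S=\max_{p(x)}\min_{\ct\in\cp}H(Y|X_\ct).
\end{align}
\end{theorem}

\begin{remark}
The maximization in \eqref{det} is a concave program over all \emph{joint} input distributions, even though the databases do not communicate.
\end{remark}

\begin{corollary}[Privacy for free]\label{cor:free}
On a deterministic channel, $C_M=C_1$ for all $M$ if and only if some input distribution makes $Y$ uniform on its range and independent of $X_\ct$ for each $\ct\in\cp$.
\end{corollary}

For the next corollary, let the databases be the sources, and the user the sink, of a directed acyclic network. Every edge carries one bit per use, parallel edges are allowed, and the relays may use any block code. Let $\mu(\ca)$ be the minimum cut between the databases in $\ca$ and the user. Let $e(\ct)$ be the number of edges leaving the databases in $\ct$.

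\begin{corollary}[Max-flow min-cut]\label{cor:net}
The PIR capacity of the network satisfies
\begin{align}
\min_{\ct\in\cp}\mu(\ct^c)\ \le\ C_M\ \le\ \min_{\ct\in\cp}\Big[\mu(\ct^c)+\frac{e(\ct)}{M}\Big].
\end{align}
\end{corollary}

Theorem~\ref{thm:cut} and these corollaries are proved in Section~\ref{sec:det}. We now turn to finite $M$. Consider a linear channel $Y=\sum_n H_nX_n$, where the $H_n$ are matrices over $\mathbb F_q$. Let $r$ be the rank of $[H_1\cdots H_N]$, and let $d_n$ be the drop in rank when $H_n$ is deleted. Order the databases so that $d_1\ge\cdots\ge d_N$, and put $d_0=r-\sum_{n\ge1}d_n$.

\begin{theorem}[Linear channels]\label{thm:lin}
Without collusion, for every $M$ and in $q$-ary units,
\begin{align}
C_M=d_0+D_M(d_1,\dots,d_N).
\end{align}
\end{theorem}

\begin{corollary}\label{cor:lin}
In Theorem~\ref{thm:lin}, $C_M=d_0+\bar D_M$ for $M=2,3$. For all $M,N\ge2$, with $\kappa=\lceil\log_2M\rceil$,
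\begin{align}\label{second}
0\ \le\ C_M-\Big(r-d_1+\frac{d_1-d_2}{M}\Big)\ \le\ \frac{\kappa\,d_1}{M(M-\kappa)}.
\end{align}
\end{corollary}

\begin{remark}
A linear channel therefore splits into $d_0$ dimensions on which privacy is free and $N$ parallel links of unequal sizes. For parallel links alone, \eqref{second} reads $C(\bt)=1-\tau_1+\frac{\tau_1-\tau_2}{M}+O(\frac{\log M}{M^2})$, uniformly in $N$ and $\bt$.
\end{remark}

These statements are proved in Section~\ref{sec:lin}. Finally, consider the Gaussian channel $Y=\sum_nX_n+Z$, where $Z\sim\mathcal N(0,1)$ and $\mathbb E\|\bX_n^{[\theta]}\|^2\le ta_n^2$. The received amplitudes $a_n>0$ absorb the channel gains. Put $a=\sum_na_n$, so that $C_1=\frac12\log(1+a^2)$. For a random vector $X$ with second moment matrix $\Gamma$, let
\begin{align}
v_\ct(\Gamma)=\min_{c}\ \mathbb E\Big(\sum_nX_n-c^{\top}X_\ct\Big)^2,\qquad
v=\max_{\Gamma\succeq0,\ \Gamma_{nn}\le a_n^2}\ \min_{\ct\in\cp}v_\ct(\Gamma).
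\end{align}
Each $v_\ct$ is a minimum of linear functions of $\Gamma$, so this is a concave program and the maximum is attained. Clearly $v\le a^2$. We call $v$ the effective signal-to-noise ratio.

\begin{theorem}[Gaussian channel]\label{thm:gauss}
Let $\Phi_M=\frac1{2M}\log(1+a^2)+\frac{M-1}{2M}\log(1+v)$. For all $M\ge2$, all $N$, all amplitudes and all collusion patterns,
\begin{align}\label{gaussbounds}
\max\Big\{\Phi_M-\frac54,\ \frac12\log v\Big\}\ \le\ C_M\ \le\ \Phi_M+\epsilon_M,
\end{align}
where $\epsilon_M=\frac12\log\frac{M}{M-1}+\frac{\log M}{2M}\le\frac34$.
\end{theorem}

\begin{remark}
As $M\to\infty$, the upper bound tends to $\frac12\log(1+v)$. The gap between the bounds is then at most $\frac12$ bit, and also at most $\frac12\log(1+\frac1v)$.
\end{remark}

\begin{corollary}[The cost of asymmetry and of collusion]\label{cor:gauss}
Without collusion,
\begin{align}\label{vnoncoll}
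v=\min\Big\{\frac a2,\ a-\max_na_n\Big\}^2,
\end{align}
and $C_M\ge\frac12\log(\frac12+v)$ for all $M$. If $a_n^2=P$ for all $n$ and any $T<N$ databases may collude, then
\begin{align}\label{vcoll}
v=\frac{N^2P}{\Big(1+\sqrt{\frac{T(N-1)}{N-T}}\Big)^2}.
\end{align}
\end{corollary}

\begin{remark}
By \eqref{vnoncoll}, for a fixed total amplitude, asymmetry lowers $v$ only when one database is stronger than all the others together. The scheme of \cite{EC} forms two disjoint groups of databases and achieves $\frac12\log(\frac12+b^2)$, where $b$ is the smaller of the two total amplitudes. Since $b^2\le v$, our rate is never lower, and no partition is needed. Since $v\le a^2/4$, the converse shows that the loss of one bit relative to $C_1$ in \cite{EC} is unavoidable for many messages at high signal-to-noise ratio.
\end{remark}

The Gaussian results are proved in Section~\ref{sec:gauss}.

\section{Converse Proof}\label{sec:converse}
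Fix a private scheme with error probability at most $\epsilon$. Run it with an index $\Theta$ that is uniform on $\{1,\dots,M\}$ and independent of $W$. Put $U=W_\Theta$ and $G=(\Theta,Q_{1:N}^{[\Theta]})$. Fano's inequality gives
\begin{align}\label{fano}
I(U;\bY|G)\ge(1-\epsilon)L-1.
\end{align}
The next lemma says that whatever a colluding set transmits must be divided among all $M$ messages. It is the only place where the converse uses privacy.

\begin{lemma}[Leakage lemma]\label{lem:leak}
Let $\ct\in\cp$, and let $\bE$ be obtained from $\bX_\ct$ through a fixed channel with independent noise. Then
\begin{align}
I(U;\bE|G)\le\frac1M I(W;\bE|Q_\ct).
\end{align}
\end{lemma}

\begin{Proof}
Given $\Theta=\theta$ and $Q_\ct$, the pair $(W,\bE)$ is independent of the other queries. By \eqref{privacy}, the law of $(Q_\ct,W,\bE)$ is the same for all $\theta$. Hence
\begin{align}
I(U;\bE|G)=\frac1M\sum_{m=1}^MI(W_m;\bE|Q_\ct)\le\frac1M\sum_{m=1}^MI(W_m;\bE|Q_\ct,W_{1:m-1}),
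\end{align}
where the inequality holds because the messages are independent given $Q_\ct$. The chain rule completes the proof.
\end{Proof}

\medskip
We now prove the upper bound in Theorem~\ref{thm:equiv}. Let $\lambda=\max_{\ct\in\cp}\log|\cx_\ct|$. Lemma~\ref{lem:leak} with $\bE=\bX_\ct$ gives $I(U;\bX_\ct|G)\le t\lambda/M$ for every $\ct\in\cp$.

To remove the conditioning, draw $G$ once, and then draw $k$ copies $(U_i,\bX^{(i)},\bY^{(i)})$ independently given $G$. Put $U'=(G,U_1,\dots,U_k)$. Then
\begin{align}
I(U';\bY^{(1:k)})&\ge k\,I(U;\bY|G),\\
I(U';\bX_\ct^{(1:k)})&\le H(G)+k\,I(U;\bX_\ct|G).
\end{align}
Using $U'$ in \eqref{defS} with block length $kt$, and applying \eqref{fano}, we get
\begin{align}
tS\ge(1-\epsilon)L-1-\frac{t\lambda}{M}-\frac{H(G)}{k}.
\end{align}
Since $H(G)$ is finite, we may let $k\to\infty$. Dividing by $t$, and letting $t\to\infty$ and $\epsilon\to0$, gives $C_M\le S+\lambda/M$.

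\section{Achievability Proof}\label{sec:ach}

\subsection{Motivating Example: An Equality Channel}
Let $N=2$, let $X_1,X_2\in\{1,2,3\}$, and let $Y=1$ if $X_1=X_2$ and $Y=0$ otherwise. One transmitter can send a bit $s$ secretly. For $s=1$ it picks a uniform equal pair, and for $s=0$ a uniform unequal pair. Then $Y=s$, and each input alone is uniform for both values of $s$.

Now let the messages be bits. For every possible content $w\in\{0,1\}^M$ of the databases, the user independently runs this transmitter on $s=w_\theta$. It sends the first coordinates to database 1 and the second coordinates to database 2, as in Table~\ref{tab}. Each database transmits the entry in the row of the true $W$, so $Y=W_\theta$. Each database sees a uniformly random column, whatever $\theta$ is. Hence $C_M=1$ for all $M$.

\begin{table}[h]
\centering
\caption{One realization of the queries for $M=2$ and $\theta=1$.}
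\label{tab}
\begin{tabular}{|c|c|c|}
\hline
$(w_1,w_2)$ & Database 1 & Database 2\\
\hline
$(0,0)$ & 2 & 3\\
$(0,1)$ & 1 & 2\\
$(1,0)$ & 3 & 3\\
$(1,1)$ & 1 & 1\\
\hline
\end{tabular}
\end{table}

The argument used no algebraic property of the channel. It did use \emph{exact} secrecy, since a small leak in each row could add up over the $K^M$ rows.

\subsection{Description of the General Scheme}\label{sec:table}
The following lemma supplies an exactly secret code. In it, $U$ and $Y$ may be real-valued, which we need for the Gaussian channel.

\begin{lemma}[Exactly secret code]\label{lem:code}
Let $U\to X\to Y$ with $X$ in the finite set $\cx$, and let $0<R<I(U;Y)-\max_{\ct\in\cp}I(U;X_\ct)$. For all large $t$ there are distributions $\pi_1,\dots,\pi_K$ on $\cx^t$, with $K=\lceil2^{tR}\rceil$, such that:
\begin{enumerate}
\item For each $\ct\in\cp$, the law of $\bX_\ct$ under $\pi_s$ does not depend on $s$.
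\item If $s$ is uniform and $\bX\sim\pi_s$, then $s$ can be decoded from $\bY$ with error probability tending to zero.
\item With probability tending to one, uniformly in $s$, the empirical distribution of $\bX\sim\pi_s$ is within $t^{-1/4}$ of $p(x)$.
\end{enumerate}
\end{lemma}

Given such a code, the scheme has three steps.
\begin{enumerate}
\item \emph{Table:} For each $w\in\{1,\dots,K\}^M$, independently, the user draws $\bx(w)\sim\pi_{w_\theta}$.
\item \emph{Queries:} Database $n$ receives $Q_n^{[\theta]}=(\bx_n(w))_w$.
\item \emph{Answers:} Database $n$ transmits $\bx_n(W)$.
\end{enumerate}

\paragraph{Decodability:} Given $W$, the channel input has law $\pi_{W_\theta}$. By property 2, the user recovers $W_\theta$.

\paragraph{Privacy:} The rows of $Q_\ct^{[\theta]}$ are independent. By property 1, they all have one fixed law. So the law of $Q_\ct^{[\theta]}$ does not depend on $\theta$.

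\paragraph{Achievable Rate:} The rate is $R$ for every $M$. Applying the lemma to the channel formed by $k$ consecutive uses shows that every rate below $S$ is achievable. This proves Theorem~\ref{thm:equiv}, given the lemma.

\begin{remark}
The queries have length exponential in $ML$. The capacity does not count the upload, but the scheme is not meant to be practical.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:code}}
Let $\bar\cp$ be the family of all subsets of members of $\cp$, including $\emptyset$. Put $I^*=\max_{\ct\in\cp}I(U;X_\ct)$, so that $I(U;X_\cb)\le I^*$ for all $\cb\in\bar\cp$. Fix $\delta>0$ with $R+I^*+3\delta<I(U;Y)$. Write $p^t$ for $t$-fold product distributions, and put $\epsilon=1/t$.

\paragraph{Step 1: A code with pointwise small leakage.}
Let $J=\lceil2^{t(I^*+2\delta)}\rceil$. Draw codewords $\bu(s,j)$, for $s\le K$ and $j\le J$, independently from $p^t(\bu)$. Let $\mathcal G$ be the set of pairs $(\bu,\bx)$ such that the empirical distribution of $\bx$ is within $t^{-1/4}$ of $p(x)$, and
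\begin{align}\label{good}
p^t(\bx_\cb|\bu)\le2^{t(I^*+\delta)}p^t(\bx_\cb)\qquad\text{for all }\cb\in\bar\cp.
\end{align}
The probability $m_t$ of $\mathcal G$ under $p^t(\bu,\bx)$ tends to one, by the law of large numbers and Chebyshev's inequality. Define the measures
\begin{align}
\mu_s(\bx)=\frac1J\sum_{j=1}^Jp^t(\bx|\bu(s,j))\,\mathbf 1\{(\bu(s,j),\bx)\in\mathcal G\}.
\end{align}
Their expectation $\bar\mu$ over the codebook does not depend on $s$. It has total mass $m_t$ and satisfies $\bar\mu\le p^t$.

Fix $s$, $\cb\in\bar\cp$ and $\bx_\cb$. By \eqref{good}, the marginal $\mu_s(\bx_\cb)$ is an average of $J$ independent, identically distributed variables in $[0,2^{t(I^*+\delta)}p^t(\bx_\cb)]$, with mean at most $p^t(\bx_\cb)$. By Bernstein's inequality,
\begin{align}\label{close}
|\mu_s(\bx_\cb)-\bar\mu(\bx_\cb)|\le\epsilon\,p^t(\bx_\cb)
\end{align}
fails with probability at most $2\exp(-\epsilon^22^{t\delta}/3)$. There are at most $K2^N|\cx|^t$ such conditions, so with probability tending to one they all hold.

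The codebook has rate below $I(U;Y)$. Suppose that $(s,j)$ is uniform and $\bX\sim p^t(\cdot|\bu(s,j))$. By the random coding theorem for the channel $p(y|u)$, the expected error probability in decoding $s$ tends to zero. By Markov's inequality, we can fix codebooks for which this error probability tends to zero and \eqref{close} always holds. Removing the pairs outside $\mathcal G$ can only lower the mass of the error event. So its mass under $\mu_s$, averaged over $s$, tends to zero too.

\paragraph{Step 2: An operator that reproduces all colluding marginals.}
Fix a reference symbol in each $\cx_n$. For a signed measure on $\cx^t$, let $\sr_\cb$ be the operator that keeps the inputs of the databases in $\cb$ and resets all other inputs to their reference symbols. The image under $\sr_\cb$ carries exactly the $\cb$-marginal, and $\sr_\ca\sr_\cb=\sr_{\ca\cap\cb}$. Define
\begin{align}
\Pi=\sum_{\ca\in\bar\cp}\Pi_\ca,\qquad\Pi_\ca=\sum_{\cb\subseteq\ca}(-1)^{|\ca\setminus\cb|}\,\sr_\cb.
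\end{align}
Let $\ct\in\bar\cp$. If some $n$ lies in $\ca\setminus\ct$, then the terms $\cb$ and $\cb\cup\{n\}$ cancel, and $\sr_\ct\Pi_\ca=0$. If $\ca\subseteq\ct$, then $\sr_\ct\Pi_\ca=\Pi_\ca$. By M\"obius inversion,
\begin{align}\label{mobius}
\sr_\ct\Pi=\sum_{\ca\subseteq\ct}\Pi_\ca=\sr_\ct.
\end{align}

\paragraph{Step 3: Cancelling the leakage.}
Put $\Delta_s=\mu_s-\bar\mu$ and
\begin{align}
\nu=\epsilon\sum_{\ca\in\bar\cp}\sum_{\cb\subseteq\ca}\sr_\cb\,p^t.
\end{align}
The measure $\nu$ does not depend on $s$, and its mass $|\nu|$ is at most $3^N\epsilon$. By \eqref{close}, $|\Pi\Delta_s|\le\nu$ at every point. With $z=m_t+|\nu|$, define
\begin{align}
\pi_s=\frac{\mu_s-\Pi\Delta_s+\nu}{z}\ \ge\ \frac{\mu_s}{z}\ \ge\ 0.
\end{align}
By \eqref{mobius}, $\sr_\ct\pi_s=\sr_\ct(\bar\mu+\nu)/z$ for all $\ct\in\bar\cp$. The case $\ct=\emptyset$ shows that $\pi_s$ has mass one. The cases $\ct\in\cp$ give property 1.

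Finally, $z\to1$, and \eqref{close} with $\cb=\emptyset$ shows that $\mu_s$ has mass at least $m_t-\epsilon$. So the nonnegative measure $\pi_s-\mu_s/z$ has vanishing mass, uniformly in $s$. Properties 2 and 3 therefore carry over from $\mu_s$. $\blacksquare$

\section{Optimality for Deterministic Channels and Networks}\label{sec:det}
\paragraph{Proof of Theorem~\ref{thm:cut}:}
For any $p(u,x^k)$ and any $\ct\in\cp$,
\begin{align}
I(U;Y^k)-I(U;X_\ct^k)&\le I(U;Y^k|X_\ct^k)\le I(X^k;Y^k|X_\ct^k)\\
&\le\sum_{i=1}^k\big[H(Y^{(i)}|X_\ct^{(i)})-H(Y^{(i)}|X^{(i)})\big],
\end{align}
where $(i)$ marks the $i$th channel use. Each summand is a concave function of the law of $X^{(i)}$. So the sum is at most $kI(X;Y|X_\ct)$, evaluated at the average of these laws. That average does not depend on $\ct$, which proves the upper bound in \eqref{cutbounds}.

For the lower bound, take $k=1$ and $U=\tilde Y$ in \eqref{defS}. Since $H(\tilde Y|Y)=H(\tilde Y|X)+I(X;\tilde Y|Y)$,
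\begin{align}
I(\tilde Y;Y)-I(\tilde Y;X_\ct)=H(\tilde Y|X_\ct)-H(\tilde Y|Y)=I(X;Y|X_\ct)-I(X;\tilde Y|Y).
\end{align}
On a deterministic channel $\tilde Y=Y$, so the two bounds coincide. Theorem~\ref{thm:equiv} then gives \eqref{det}. $\blacksquare$

\paragraph{Proof of Corollary~\ref{cor:free}:}
We have $S\le C_M\le C_1$ and $C_M\to S$. So privacy is free for all $M$ exactly when $S=C_1$. Here $C_1$ is the logarithm of the size of the range of $Y$. By \eqref{det}, $S=C_1$ exactly when the stated input distribution exists. $\blacksquare$

\paragraph{Proof of Corollary~\ref{cor:net}:}
Given $\bX_\ct$, the output is a function of the bits on a minimum cut between $\ct^c$ and the user. Hence, by Lemma~\ref{lem:leak},
\begin{align}
I(U;\bY|G)\le I(U;\bX_\ct|G)+H(\bY|\bX_\ct)\le\frac{t\,e(\ct)}{M}+t\mu(\ct^c),
\end{align}
and \eqref{fano} gives the upper bound.

For the lower bound, group $b$ bits into a symbol of $\mathbb F_{2^b}$ and let the relays use a linear network code. With indeterminate coefficients, the transfer matrix from $\ct^c$ to the user has rank $\mu(\ct^c)$ \cite{KM}. Pick a nonzero minor of that size for each $\ct$. Their product is a nonzero polynomial, so for large $b$ one code attains all these ranks. The network is then a deterministic channel, and uniform inputs give $H(Y|X_\ct)=b\mu(\ct^c)$. Apply Theorems~\ref{thm:equiv} and \ref{thm:cut}, and divide by $b$. $\blacksquare$

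\section{Linear Channels for Arbitrary $M$}\label{sec:lin}
In this section information is measured in $q$-ary units. We may assume that $H=[H_1\cdots H_N]$ has exactly $r$ rows. Let $\Lambda_n$ be the space of row vectors $\lambda$ with $\lambda H_j=0$ for all $j\ne n$. It has dimension $d_n$. These spaces are independent: if $\sum_j\lambda_j=0$ with $\lambda_j\in\Lambda_j$, then multiplying by $H_n$ gives $\lambda_nH_n=0$, so $\lambda_nH=0$ and $\lambda_n=0$. Therefore $d_0\ge0$, and in a suitable basis
\begin{align}
Y=(Y_0,Y_1,\dots,Y_N),\qquad Y_0\in\mathbb F_q^{d_0},\qquad Y_n=F_nX_n\in\mathbb F_q^{d_n}\quad(n\ge1).
\end{align}
Moreover, $F_nx_n=0$ if and only if $H_nx_n$ lies in the column space of the other matrices, that is, if and only if $x_n$ extends to a vector in $\ker H$. Consequently,
\begin{align}\label{coset}
X\text{ uniform on }\{x:Hx=y\}\quad\Longrightarrow\quad X_n\text{ uniform on }\{x_n:F_nx_n=y_n\}.
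\end{align}

\subsection{Achievability for Theorem~\ref{thm:lin}}
Split each message as $W_m=(W_m^0,W_m^1)$ with $W_m^0\in\mathbb F_q^{td_0}$. For the parts $W_m^1$, the user draws the queries of a PIR scheme for parallel links of sizes $d_1,\dots,d_N$. Let $A_n(w^1)$ be the resulting answer tables. Then, independently for each $w$, the user draws $\bx(w)$ uniformly among the inputs whose output is
\begin{align}
\big(w_\theta^0,\,A_1(w^1),\dots,A_N(w^1)\big).
\end{align}
Database $n$ receives the table $\bx_n(\cdot)$ and transmits $\bx_n(W)$.

The user sees $W_\theta^0$ and all the answers $A_n(W^1)$, so it recovers $W_\theta$. By \eqref{coset}, given all the tables $A_j$, the law of the table $\bx_n(\cdot)$ depends only on $A_n$. The law of $A_n$ does not depend on $\theta$, so the scheme is private. Hence $C_M\ge d_0+D_M$.

\subsection{Converse for Theorem~\ref{thm:lin}}
Take a private scheme for the linear channel. Since $\bY_0$ has $td_0$ symbols, Fano's inequality gives, for every $\theta$,
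\begin{align}
I(W_\theta;\bY_1,\dots,\bY_N|Q_{1:N}^{[\theta]})\ge I_0:=(1-\epsilon)L-1-td_0.
\end{align}
Database $n$ can compute $\bY_n$ by itself and send it over a link of size $d_n$. We turn this partial retrieval into a full retrieval with an outer code.

Take new messages $W_m'$ of length $kI'$, where $0<I'<I_0$. The user draws independent random codebooks $c_1,\dots,c_M$ of length $k$, with uniform letters in $\{1,\dots,K\}$, and reveals them to all databases. It then runs the scheme $k$ times with independent queries. In run $i$, the $i$th letter of $c_m(W_m')$ serves as the $m$th message. This is private.

The letters with $m\ne\theta$ are independent and uniform, and are independent of $(c_\theta,W_\theta')$. So the user observes $c_\theta(W_\theta')$ through a memoryless channel with output $(Q_{1:N}^{[\theta]},\bY_1,\dots,\bY_N)$. With uniform input, this channel has mutual information at least $I_0$. By the random coding theorem, $W_\theta'$ is decodable as $k\to\infty$. Hence $D_M\ge I_0/t$, which also holds trivially if $I_0\le0$. Letting $t\to\infty$ and $\epsilon\to0$ gives $C_M\le d_0+D_M$. $\blacksquare$

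\subsection{Proof of Corollary~\ref{cor:lin}}
The statement for $M=2,3$ follows from the equality case of \eqref{BU}. Let $d=\sum_{n\ge1}d_n$, so that $r=d_0+d$.

For the lower bound in \eqref{second}, use $d_1-d_2$ symbols of the first link to send equal portions of all messages. This gives rate $(d_1-d_2)/M$. The remaining links have sizes $d_2,d_2,d_3,\dots,d_N$, and by Theorems~\ref{thm:equiv} and \ref{thm:cut} they support rate $d-d_1$.

For the upper bound, take the first $M-1-\kappa$ indices in \eqref{BU} equal to $1$ and the last $\kappa$ equal to $2$. With $\eta=2^{-\kappa}\le1/M$, this gives
\begin{align}
D_M\le d-d_1+\frac{d_1-(1-\eta)d_2}{M+1-\kappa-\eta}\le d-d_1+\frac{d_1-d_2+d_2/M}{M-\kappa}.
\end{align}
The last fraction exceeds $(d_1-d_2)/M$ by $\frac{\kappa(d_1-d_2)+d_2}{M(M-\kappa)}$, which is at most $\frac{\kappa d_1}{M(M-\kappa)}$. $\blacksquare$

\section{The Gaussian Channel for Arbitrary $M$}\label{sec:gauss}

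\subsection{Converse for Theorem~\ref{thm:gauss}}
A real input can carry unlimited information, so we apply Lemma~\ref{lem:leak} to a noisy version of $\bX_\ct$. Let $\Gamma$ be the second moment matrix of the inputs, averaged over $\Theta$ and over time. Then $\Gamma_{nn}\le a_n^2$. Choose $\ct\in\cp$ with $v_\ct(\Gamma)\le v$, and let $c$ attain $v_\ct(\Gamma)$. At each channel use, put
\begin{align}
E=c^\top X_\ct+Z',\qquad Z'\sim\mathcal N(0,\sigma^2)\ \text{independent}.
\end{align}
Since $c^\top X_\ct$ is an orthogonal projection of $\sum_nX_n$, its average power is at most $a^2$. The average power of $Y-E$ is at most $1+v+\sigma^2$. Therefore
\begin{align}
I(U;\bY|G)&\le I(U;\bE|G)+I(U;\bY|\bE,G)\\
&\le\frac1MI(W;\bE|Q_\ct)+h(\bY-\bE)-h(\mathbf Z)\label{g1}\\
&\le\frac t{2M}\log\Big(1+\frac{a^2}{\sigma^2}\Big)+\frac t2\log(1+v+\sigma^2),\label{g2}
\end{align}
where \eqref{g1} uses Lemma~\ref{lem:leak}, and \eqref{g2} uses the Gaussian maximum entropy bound twice.

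Take $\sigma^2=(1+v)/(M-1)$. Then $1+v+\sigma^2=(1+v)\frac M{M-1}$. Since $v\le a^2$, we also have $1+a^2/\sigma^2\le M\frac{1+a^2}{1+v}$. With \eqref{fano}, this gives $C_M\le\Phi_M+\epsilon_M$. Finally, $\epsilon_2=3/4$, and for $M\ge3$ each of the two terms of $\epsilon_M$ is below $0.3$.

\subsection{Achievability for Theorem~\ref{thm:gauss}}
If $v=0$, sending all messages achieves $C_1/M=\Phi_M$. So assume $v>0$.

\paragraph{The Secret Layer:}
Let $X\sim\mathcal N(0,\Gamma)$ with $\Gamma_{nn}\le a_n^2$, and let $U=\sum_nX_n$ have variance $V>0$. Choose finite-valued quantizations $\hat X_n$ of $X_n$ that are close in mean square and have power strictly below $a_n^2$. Let $\hat Y=\sum_n\hat X_n+Z$. By data processing,
\begin{align}
I(U;\hat X_\ct)\le I(U;X_\ct)=\frac12\log\frac{V}{v_\ct(\Gamma)}.
\end{align}
Also, $I(U;\hat Y)\ge\frac12\log\big(V/\mathbb E(U-\frac V{1+V}\hat Y)^2\big)$, and this tends to $\frac12\log(1+V)$ as the quantization is refined. Apply Lemma~\ref{lem:code} to $(U,\hat X)$, and use the scheme of Section~\ref{sec:table}. Property 3 and the finiteness of the alphabets give the power constraints for large $t$. So every rate below
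\begin{align}\label{secret}
\frac12\log(1+V)-\max_{\ct\in\cp}I(U;X_\ct)
\end{align}
is achievable. For an optimal $\Gamma$, \eqref{secret} equals $\frac12\log\frac{v(1+V)}V$, which is at least $\frac12\log v$.

\paragraph{Making Room for a Second Layer:}
For an optimal $\Gamma$ we have $V\ge v$. Write $X=gU+\Xi$, where $\Xi$ is independent of $U$, $\sum_ng_n=1$ and $\sum_n\Xi_n=0$. Observing $X_\ct$ is equivalent to observing $U$ in Gaussian noise of some variance $\sigma_\ct^2\le\infty$, which is determined by $g$ and the law of $\Xi$. Since $v_\ct(\Gamma)=(1/V+1/\sigma_\ct^2)^{-1}\ge v$, we have $\sigma_\ct^2\ge v$.

Replace $U$ by $U'\sim\mathcal N(0,v)$, and put $X'=(gU'+\Xi)/\sqrt2$. Then $X_n'$ has power at most $a_n^2/2$, the sum $\sum_nX_n'=U'/\sqrt2$ has variance $v/2$, and $I(U';X_\ct')=\frac12\log(1+v/\sigma_\ct^2)\le\frac12$. By \eqref{secret} with halved power constraints, the secret layer supports every rate below
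\begin{align}\label{layer1}
\frac12\log\Big(1+\frac v2\Big)-\frac12\ \ge\ \frac12\log(1+v)-1.
\end{align}
If the left side is not positive, we omit this layer. By property 3, the received power of the layer is at most $v/2+\delta$ with probability tending to one, where $\delta>0$ is as small as we like.

\paragraph{The Public Layer:}
Split a second part off each message. The user draws a codebook of independent uniform points on the sphere of radius $\sqrt t$, and reveals it to all databases. Each database encodes all $M$ second parts into one codeword $\mathbf c$, and database $n$ adds $a_n\mathbf c/\sqrt2$ to its secret-layer signal. The codeword has mean zero and is independent of the secret layer, so the power constraints hold. Nothing in this layer depends on $\theta$, so privacy is preserved.

The user first decodes $\mathbf c$ by the nearest neighbor rule, as in \cite{Lap}. The interference plus noise is independent of the codebook, and so is asymptotically orthogonal to $\mathbf c$. Hence the normalized correlation of $\mathbf c$ with $\bY$ is asymptotically at least $\rho$, where $\rho^2=a^2/(a^2+2+v+2\delta)$. An independent codeword reaches this correlation with probability $(1-\rho^2)^{t/2+o(t)}$. As $\delta\to0$, each message therefore gains the rate
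\begin{align}\label{layer2}
\frac1{2M}\log\frac{2+v+a^2}{2+v}\ \ge\ \frac1{2M}\log\frac{1+a^2}{1+v}-\frac1{2M}.
\end{align}
The user subtracts the public layer and decodes the secret layer. Adding \eqref{layer1} and \eqref{layer2} gives $C_M\ge\Phi_M-1-\frac1{2M}\ge\Phi_M-\frac54$. $\blacksquare$

\subsection{Proof of Corollary~\ref{cor:gauss}}
Suppose first that there is no collusion, and let $a_1$ be the largest amplitude. Take $X\sim\mathcal N(0,\Gamma)$, and let $U=\sum_nX_n$ have variance $V$. Taking $c=1$ gives $v_{\{1\}}\le(a-a_1)^2$. Let $\rho$ be the largest absolute correlation coefficient between $U$ and one of the $X_n$. Then $V=\sum_n\mathbb E(UX_n)\le\rho a\sqrt V$, and so
\begin{align}
\min_nv_{\{n\}}=V(1-\rho^2)\le a^2\rho^2(1-\rho^2)\le a^2/4.
\end{align}
This proves ``$\le$'' in \eqref{vnoncoll}.

If $a_1\le a/2$, the lengths $a_n$ form a closed polygon. That is, there are unit vectors $e_n\in\mathbb R^2$ with $\sum_na_ne_n=0$. Put $X_n=a_n(\xi_0+e_n^\top\xi)/\sqrt2$, where $(\xi_0,\xi)$ is standard Gaussian in $\mathbb R^3$. Then $V=a^2/2$ and $v_{\{n\}}=a^2/4$ for all $n$. If $a_1>a/2$, first lower $a_1$ to $a-a_1$. In both cases \eqref{vnoncoll} is attained with $V=2v$, and \eqref{secret} equals $\frac12\log(\frac12+v)$.

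Now let the powers be equal, and let any $T$ databases collude. By concavity and symmetry, we may take $\Gamma$ to have an eigenvalue $\beta$ on the all-ones vector and an eigenvalue $\alpha$ on its orthogonal complement. The power constraint is $(N-1)\alpha+\beta\le NP$, and $V=N\beta$. The statistic $\frac NT\sum_{n\in\ct}X_n$ is sufficient for $U$, and equals $U$ plus independent noise of variance $\alpha N(N-T)/T$. Hence
\begin{align}
\frac1{v_\ct}=\frac1{N\beta}+\frac T{\alpha N(N-T)}.
\end{align}
Minimizing the right side by the Cauchy--Schwarz inequality gives \eqref{vcoll}. $\blacksquare$

\section{Further Examples}

\subsection{The Disjunction Channel}
Let $Y=X_1\vee\cdots\vee X_N$, and let any $T<N$ databases collude. Without collusion, privacy is free when $N\ge2^{M-1}$ \cite{BUnoisy}. We find the capacity in the opposite regime, where $N$ is fixed and $M\to\infty$.

By concavity, we may take $p(x)$ symmetric. Put $\beta=N/(N-T)$, $p_0=\Pr(X=0)$ and $p_1=\Pr(X_\ct=0,\,X\ne0)$. A nonzero input vanishes on at most a fraction $1/\beta$ of the sets $\ct$, with equality for inputs of weight one. So $p_0+\beta p_1\le1$, and every nonnegative pair with $p_0+\beta p_1=1$ is attainable. Let $\zeta>1$ solve $\zeta^{-1}+\zeta^{-\beta}=1$. By Gibbs' inequality,
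\begin{align}
H(Y|X_\ct)=p_0\log\frac{p_0+p_1}{p_0}+p_1\log\frac{p_0+p_1}{p_1}\le(p_0+\beta p_1)\log\zeta,
\end{align}
with equality when $p_0:p_1=\zeta^{-1}:\zeta^{-\beta}$. By \eqref{det}, $C_M\to\log\zeta$. For two non-colluding databases, the limit is $\log\frac{1+\sqrt5}2\approx0.694$.

\subsection{Balanced Channels}
Let $N=2$, without collusion, and let $Y=f(X_1,X_2)$. View $f$ as an array. Suppose that each output symbol occurs equally often in all rows, and equally often in all columns. Draw $Y$ uniformly from the range, and then draw $X$ uniformly from $f^{-1}(Y)$. Given $Y$, each input is uniform. By Corollary~\ref{cor:free}, privacy is free for every $M$. This covers all Latin squares, including those that do not come from a group.

\section{Conclusion}
We showed that the PIR capacity of any finite multiple access channel, under any collusion pattern, equals a secrecy capacity up to $O(1/M)$. For deterministic channels and wired networks, this secrecy capacity is a cut-set formula. For every $M$, we reduced linear channels without collusion exactly to PIR under asymmetric traffic constraints, and we determined the Gaussian capacity to within $5/4$ bits. It remains open to find the exact capacity under asymmetric traffic for $M\ge4$, to close the gap in \eqref{cutbounds} for noisy channels, and to reach these rates with short queries.

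\end{document}
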